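\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathcal C}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\SA}{{\mathscr A}}
\newcommand{\SB}{{\mathscr B}}
\newcommand{\SF}{{\mathscr F}}
\newcommand{\SK}{{\mathscr K}}
\newcommand{\SZ}{{\mathscr Z}}
\newcommand{\DZ}{{\mathbb Z}}
\newcommand{\DQ}{{\mathbb Q}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
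\newcommand{\id}{\operatorname{id}}
\newcommand{\ol}{\overline}
\newcommand{\lgl}{\langle}
\newcommand{\rgl}{\rangle}
\newcommand{\qchoose}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Quantum tilting modules for Kac--Moody data]{Quantum tilting modules for Kac--Moody data over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct tilting modules for the quantum group of any symmetrizable Kac--Moody datum over any commutative ring, in the integrable category and in all parabolic categories $\CO$. Over a local ring the indecomposable ones are parametrized by their highest weight, they are self-dual with local endomorphism ring, and every tilting module is a direct sum of them. This removes the hypotheses ``finite type'', ``Noetherian'', ``domain'' and ``quantum characteristic $0$'' from a theorem of Fiebig. We also disprove his expectation that the maximal objects in his model category are free and self-dual for non-dominant highest weights. It fails for every irreducible root system of rank at least three, over the localization of $\DZ[v,v^{-1}]$ at any maximal ideal.

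MSC classes (2020): 17B10, 17B37, 17B67
\end{abstract}
\maketitle

\section{Introduction}

Consider the quantum group with divided powers attached to a symmetrizable generalized Cartan matrix and a commutative algebra $\SA$ over $\SZ=\DZ[v,v^{-1}]$. Each dominant weight $\lambda$ gives a Weyl module $W(\lambda)$, which is free over $\SA$. A module is {\em tilting} if both the module and its contravariant dual are filtered by Weyl modules.

In finite type and over a field, the classification of tilting modules by highest weights goes back to Ringel and Donkin \cite{Ri,D}. Fiebig \cite[Theorem 9.1]{F} proved it in finite type over local Noetherian domains of quantum characteristic $0$. Still in finite type, Noetherian ground rings can also be treated by applying the theory of split quasi-hereditary algebras \cite{Ro,C1,C2} to generalized $q$-Schur algebras (\cite[Chapter 29]{L}, \cite{Do}). These approaches use that only finitely many dominant weights lie below a given one, which fails in infinite type. Over an algebraically closed field, Brundan and Stroppel \cite[Theorem 4.18]{BS} construct tilting modules with infinite filtrations in any upper finite highest weight category. This applies to categories whose standard objects are Verma modules, see \cite{Z} and the earlier work \cite{S,A}. For integrable modules in infinite type, at a root of unity or in positive characteristic, we know of no earlier construction of tilting modules, even over a field.

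In this article we prove the classification for {\em every symmetrizable Kac--Moody datum and every commutative local ring} (Theorem \ref{thm-local}). We do this for modules that are integrable along an arbitrary set $J$ of simple roots. If $J$ contains all simple roots, this is the direct generalization of Fiebig's theorem. If $J$ is empty, every weight occurs as a highest weight. In all cases the indecomposable tilting modules carry non-degenerate symmetric contravariant forms, have local endomorphism rings, and are compatible with local base change. Over an arbitrary commutative ring we show that tilting modules exist, that they are closed under tensor products, and that each is a direct summand of a sum of those that we construct (Theorem \ref{thm-general}). Fiebig's characterization by the absence of torsion extends as well (Proposition \ref{prop-torsion}).

We take two ideas from \cite{F}: Weyl filtrations are detected by the cokernels of the lowering operators, and a contravariant form can be made non-degenerate one weight at a time. The construction in \cite{F} takes place in a model category that relies on semisimplicity over the quotient field, so it is not available for general $\SA$. We replace it by the fact that the projective objects of truncated categories have Weyl filtrations over $\SZ$ (Proposition \ref{prop-proj}). In finite type this is a form of Lusztig's refined Peter--Weyl theorem. Our proof identifies the cokernels by a universal property and then compares ranks over $\DQ(v)$. The same method handles tensor products. For those, the finite type case is classical \cite{M,K}, and a related approach through based modules is available in Kac--Moody type \cite{BW}.

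There is a second way in which one might hope to extend Fiebig's theorem to all weights. He defines a {\em maximal object} $S_{\max}(\lambda)$ for every weight $\lambda$, which is the indecomposable tilting module if $\lambda$ is dominant. He expects it to be free over $\SA$ and self-dual for all $\lambda$ \cite[Sections 7 and 8]{F}. We show that this is false. Let $\SA=\SZ_\fp$ be the localization at a prime ideal, and suppose that the root system is irreducible of rank at least three. Then the expectation holds if and only if $\fp$ is not maximal (Corollary \ref{cor-free}). For example, for type $A_3$, $\fp=(p,v-1)$ and $\lambda=(p^2+p-1,-p,p-1)$, a weight space of $S_{\max}(\lambda)$ has the non-principal ideal $(p,[p])$ as a direct summand. We do not settle this question in rank two.

\section{Weyl modules over commutative rings}

This section fixes the categories and collects the properties of Weyl modules that follow from their universal property. Throughout, $\SA$ is a commutative unital $\SZ$-algebra.

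\subsection{Quantum groups}
Let $X$ be a free abelian group of finite rank and $\Pi\subset X$ a linearly independent set of simple roots, with linearly independent coroots $\alpha^\vee\in\Hom(X,\DZ)$. We assume that $(\lgl\beta,\alpha^\vee\rgl)$ is a generalized Cartan matrix. We fix integers $d_\alpha>0$ such that the pairing $(\mu,\alpha):=d_\alpha\lgl\mu,\alpha^\vee\rgl$ on $X\times\DZ\Pi$ is symmetric on $\DZ\Pi$. We write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of simple roots. The quantum integers $[n]_d=(v^{dn}-v^{-dn})/(v^d-v^{-d})$ and the binomials $\qchoose{n}{r}_d$ are the usual ones.

Let $\dot U$ be Lusztig's modified quantum group over $\SA$ \cite[Chapters 23 and 31]{L}. By a {\em module} we mean a unital $\dot U$-module. This is an $X$-graded $\SA$-module with operators $e_\alpha^{(n)}$ and $f_\alpha^{(n)}$ of degrees $n\alpha$ and $-n\alpha$ that satisfy the usual relations. Let $U^+$ and $U^-$ be the algebras generated by the $e_\alpha^{(n)}$ and the $f_\alpha^{(n)}$. We use the following facts.
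\begin{enumerate}
\item[(Q1)] The map $U^-\otimes U^+\to\dot U1_\mu$, $x\otimes y\mapsto xy1_\mu$, is bijective \cite[23.2]{L}.
\item[(Q2)] The algebra $U^-$ has a homogeneous basis, defined over $\SZ$, such that each of the ideals $\sum_{n>m}U^-f_\alpha^{(n)}$ and $\sum_{n>m}f_\alpha^{(n)}U^-$ is spanned by a subset of this basis \cite[14.3.2]{L}.
\item[(Q3)] Over $\DQ(v)$, if $\lgl\lambda,\alpha^\vee\rgl\ge0$ for all $\alpha\in\Pi$, then the Verma module $\Delta(\lambda)=U^-v_\lambda$ becomes simple after imposing the relations $f_\alpha^{\lgl\lambda,\alpha^\vee\rgl+1}v_\lambda=0$ \cite[6.2.3]{L}.
\end{enumerate}

As in \cite{F}, for a module $M$ we set $M_{\delta\mu}=\bigoplus_{\alpha\in\Pi,n>0}M_{\mu+n\alpha}$. The maps
$$
E_\mu\colon M_\mu\to M_{\delta\mu},\qquad F_\mu\colon M_{\delta\mu}\to M_\mu
$$
have the $e_\alpha^{(n)}$ and the $f_\alpha^{(n)}$ as components. (The weights of our modules will be bounded above, so the sum is finite.) We put $M_{[\mu]}:=\coker F_\mu$ and call the elements of $\ker E_\mu$ {\em primitive}. A primitive vector $m$ of weight $\gamma$ satisfies
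\begin{equation}\label{eq-sl2}
e_\alpha^{(r)}f_\alpha^{(n)}m=\qchoose{\lgl\gamma,\alpha^\vee\rgl-n+r}{r}_{d_\alpha}f_\alpha^{(n-r)}m\qquad(0\le r\le n),
\end{equation}
and the left hand side vanishes for $r>n$.

\subsection{The categories $\CC$ and $\CO$}
Fix a subset $J\subset\Pi$ and set
$$
X^+:=\{\lambda\in X\mid\lgl\lambda,\alpha^\vee\rgl\ge0\text{ for all }\alpha\in J\}.
$$
A {\em truncation} is a finite union of sets of the form $\{\mu\mid\mu\le\lambda\}$.

\begin{definition}
Let $\CC$ be the category of modules whose set of weights lies in some truncation and has finite intersection with each line $\mu+\DZ\alpha$, $\alpha\in J$. Let $\CO\subset\CC$ consist of the modules whose weight spaces are finitely generated and projective over $\SA$.
\end{definition}

The category $\CC$ is closed under submodules, quotients and extensions, and $\Ext^1$ always refers to $\CC$.

Let $\tau$ be the anti-involution of $\dot U$ that fixes each $1_\mu$ and interchanges $e_\alpha^{(n)}$ and $f_\alpha^{(n)}$. For $M$ in $\CC$ and an $\SA$-module $N$, twisting by $\tau$ makes
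$$
d_NM:=\bigoplus_\nu\Hom_\SA(M_\nu,N)
$$
an object of $\CC$. Its primitive vectors of weight $\gamma$ form the module $\Hom_\SA(M_{[\gamma]},N)$. Both $\Hom(M,d_NM')$ and $\Hom(M',d_NM)$ consist of the contravariant pairings $M\times M'\to N$. The functor $d:=d_\SA$ is an exact duality on $\CO$. A contravariant form on $M$ is {\em non-degenerate} if the map $M\to dM$ is bijective.

\subsection{Weyl modules}
For $\lambda\in X^+$ the {\em Weyl module} is
$$
W(\lambda):=\Delta(\lambda)\Big/\sum_{\alpha\in J,\ n>\lgl\lambda,\alpha^\vee\rgl}U^-f_\alpha^{(n)}v_\lambda .
$$
The denominator is a submodule by \eqref{eq-sl2}. We set $W(\lambda):=0$ for $\lambda\notin X^+$. By (Q2) the weight spaces of $W(\lambda)$ are free of finite rank, and $W(\lambda)$ arises by base change from $\SZ$. Over $\DQ(v)$ the Serre relations show that each $f_\alpha$, $\alpha\in J$, acts locally nilpotently. So the set of weights is stable under the reflections $s_\alpha$, $\alpha\in J$, and $W(\lambda)$ lies in $\CO$.

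\begin{lemma}\label{lem-univ}
For $M$ in $\CC$, $\gamma\in X$ and any $\SA$-module $N$ we have
\begin{align*}
\Hom(W(\gamma)\otimes N,M)&=\Hom_\SA(N,\ker E_\gamma),\\
\Hom(M,d_NW(\gamma))&=\Hom_\SA(M_{[\gamma]},N).
\end{align*}
In particular, $\ker E_\gamma=0$ and $M_{[\gamma]}=0$ for $\gamma\notin X^+$.
\end{lemma}
\begin{proof}
Let $m\ne0$ be primitive of weight $\gamma$, let $\alpha\in J$, and let $n$ be maximal with $m':=f_\alpha^{(n)}m\ne0$. Put $s=n-\lgl\gamma,\alpha^\vee\rgl$. By \eqref{eq-sl2} we have
$$
0=e_\alpha^{(r)}f_\alpha^{(n+r)}m=\qchoose{-s}{r}_{d_\alpha}m'\qquad\text{for all }r>0.
$$
Suppose that $s>0$. The Vandermonde identity \cite[1.3.1]{L} writes $0=\qchoose{0}{s}$ as a sum over $0\le r\le s$ of the terms $\qchoose{-s}{r}\qchoose{s}{s-r}$, each multiplied by a power of $v$. The term for $r=0$ is a unit, so $m'=0$, a contradiction. Hence $0\le n\le\lgl\gamma,\alpha^\vee\rgl$, which gives the first formula. The second follows by applying the first to $d_NM$.
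\end{proof}

\begin{definition}
A {\em Weyl filtration} of an object $M$ in $\CO$ is a chain of submodules $0=N^0\subset N^1\subset\cdots$ with union $M$ such that $N^i/N^{i-1}\cong W(\lambda_i)\otimes S_i$ for some weights $\lambda_i$ and finitely generated projective $\SA$-modules $S_i$. We denote by $\CO^W$ the category of objects that have one. An object $T$ of $\CO$ is {\em tilting} if $T$ and $dT$ lie in $\CO^W$.
\end{definition}

Each weight space is exhausted after finitely many steps of a Weyl filtration. The filtration splits over $\SA$, so it is preserved by every base change. For a finite root system with weight lattice $X$, for $J=\Pi$, and for the rings considered in \cite{F}, only finitely many steps are non-zero and we recover the definitions given there. In general infinite filtrations are needed, already for $SL_2$ and $J=\emptyset$ \cite{Z}.

\subsection{Extensions}
\begin{lemma}\label{lem-ext}
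Let $\lambda,\gamma\in X$ and let $Z$ be an object of $\CC$.
\begin{enumerate}
\item If $Z$ has no weight $>\lambda$, then $\Ext^1(W(\lambda),Z)=0$.
\item $\Ext^1(W(\lambda),d_NW(\gamma))=0$ for every $\SA$-module $N$.
\item If $\Ext^1(W(\mu),Z)=0$ for all $\mu$, then $\Ext^1(M,Z)=0$ for all $M$ in $\CO^W$.
\item $\Ext^1(M,dM')=0$ for all $M$ and $M'$ in $\CO^W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Any lift of $v_\lambda$ of weight $\lambda$ is primitive, and Lemma \ref{lem-univ} gives a splitting.

(2) By (1) we can assume that $\gamma>\lambda$ and $\gamma\in X^+$. The middle term $B$ of an extension then has $B_{[\gamma]}=B_\gamma=N$. By Lemma \ref{lem-univ} the identity of $N$ defines a retraction $B\to d_NW(\gamma)$.

(3) The obstruction to extending a splitting from $N^{i-1}$ to $N^i$ lies in $\Ext^1(N^i/N^{i-1},Z)=0$. So a splitting can be built step by step.

(4) By (3) we can take $M=W(\lambda)$. Let $(N^i)$ be a Weyl filtration of $M'$, and choose $i$ such that $M'/N^i$ has no weight $>\lambda$. In the exact sequence $0\to d(M'/N^i)\to dM'\to dN^i\to0$, apply (1) to the first term and (2) to the subquotients of the last.
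\end{proof}

\section{Modules with a Weyl filtration}

The aim of this section is to show that truncated projective modules and tensor products of Weyl modules lie in $\CO^W$. Both statements are proved over $\SZ$, by one criterion.

\subsection{The canonical filtration}
Let $\Gamma$ be a truncation. Choose a linear form $X\to\DQ$ with value $1$ on $\Pi$, and list the elements $\gamma_1,\gamma_2,\dots$ of $\Gamma$ by decreasing value. Then $\gamma_i>\gamma_j$ implies $i<j$. For $M$ in $\CC$ with weights in $\Gamma$, let $M^i$ be the submodule generated by $M_{\gamma_1},\dots,M_{\gamma_i}$. By (Q1) it is generated by these spaces over $U^-$, so $M^{i-1}_{\gamma_i}=\im F_{\gamma_i}$. Lemma \ref{lem-univ} yields surjections
$$
\pi_i\colon W(\gamma_i)\otimes M_{[\gamma_i]}\to M^i/M^{i-1},
$$
which are natural in $M$. In particular, the weights of $M$ lie in the set $\Gamma^\circ$ of all weights of the modules $W(\gamma)$ over $\SZ$ with $\gamma\in\Gamma$. This set is contained in $\Gamma$ and stable under $s_\alpha$ for $\alpha\in J$. Conversely, every module with weights in $\Gamma^\circ$ therefore belongs to $\CC$.

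The following criterion is a version of \cite[Proposition 6.6]{F}.

\begin{proposition}\label{prop-crit}\leavevmode
\begin{enumerate}
\item If $M$ lies in $\CO^W$, then all $M_{[\gamma]}$ are finitely generated projective and all $\pi_i$ are isomorphisms. Hence $\CO^W$ is closed under direct summands.
\item Suppose that $M$ in $\CO$ is the union of a chain $0=N^0\subset N^1\subset\cdots$ with subquotients in $\CO^W$. Then $M$ lies in $\CO^W$.
\item Let $\SA=\SZ$ and let $M$ be in $\CC$. If all $M_{[\gamma]}$ are finitely generated projective and $M\otimes\DQ(v)$ has a Weyl filtration, then $M$ lies in $\CO^W$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that all $M_{[\gamma]}$ are finitely generated projective. Lifting the $\pi_i$ to $\SA$-linear maps gives surjections
$$
\Phi_\nu\colon\bigoplus_{\gamma}W(\gamma)_\nu\otimes M_{[\gamma]}\to M_\nu
$$
that map the first $i$ summands onto $M^i_\nu$. If all $\Phi_\nu$ are injective, then all $\pi_i$ are isomorphisms and $M$ lies in $\CO^W$.

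Call an object $M$ of $\CO$ {\em regular} if the $M_{[\gamma]}$ are projective and the source and target of each $\Phi_\nu$ are isomorphic $\SA$-modules. Then $\Phi_\nu$ is bijective, as it is a surjection between isomorphic finitely generated projective modules. Clearly $W(\lambda)\otimes S$ is regular for $S$ finitely generated projective.

Let $M$ be the union of a chain $(N^j)$ with regular subquotients. By Lemma \ref{lem-ext}, the functor $\Hom(-,d_NW(\gamma))$ is exact on
$$
0\to N^{j-1}\to N^j\to N^j/N^{j-1}\to0
$$
for every $N$. By Lemma \ref{lem-univ} this means that $(-)_{[\gamma]}$ turns the sequence into a split exact one. The sequence also splits on each weight space. Since $M_\nu$ and $M_{[\gamma]}$ are reached at a finite stage, $M$ is regular. Applied to a Weyl filtration this gives (1), where the last claim follows from the naturality of the $\pi_i$. A second application gives (2).

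In (3), the module $M\otimes\DQ(v)$ is regular, so $\Phi_\nu\otimes\DQ(v)$ is injective. The source of $\Phi_\nu$ is torsion free, so $\Phi_\nu$ is injective.
\end{proof}

\subsection{Parabolic induction over $\DQ(v)$}
Modules over $\DQ(v)$ are the same as weight modules for the Drinfeld--Jimbo algebra $\bU$. Let $\bP\subset\bU$ be the Hopf subalgebra generated by the Cartan part, all $e_\alpha$, and the $f_\alpha$ with $\alpha\in J$. A pointed Hopf algebra is free over each Hopf subalgebra \cite{Ra}, so the functor $\bU\otimes_\bP-$ is exact.

For $\gamma\in X^+$ let $\Lambda(\gamma)$ be the $\bP$-module generated by a primitive vector $x$ of weight $\gamma$ subject to $f_\alpha^{\lgl\gamma,\alpha^\vee\rgl+1}x=0$ for $\alpha\in J$. Then $\bU\otimes_\bP\Lambda(\gamma)=W(\gamma)$. By (Q3) for the Levi subalgebra of $J$, the module $\Lambda(\gamma)$ is simple.

\begin{lemma}\label{lem-ind}
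Let $Q$ be a weight module for $\bP$ with finite dimensional weight spaces. Suppose that its weights lie in a truncation $\Gamma$ and meet each line $\mu+\DZ\alpha$, $\alpha\in J$, in a finite set. Then $\bU\otimes_\bP Q$ has a Weyl filtration, and its weights lie in $\Gamma^\circ$.
\end{lemma}
\begin{proof}
Let $Q^i$ be the $\bP$-submodule generated by $Q_{\gamma_1},\dots,Q_{\gamma_i}$. Then $Q^i/Q^{i-1}$ is generated by finitely many primitive vectors of weight $\gamma_i$. The proof of Lemma \ref{lem-univ} shows that it is zero, or that $\gamma_i\in X^+$ and it is a quotient of a finite sum of copies of $\Lambda(\gamma_i)$. By simplicity it is then itself such a sum. Now apply the exact functor $\bU\otimes_\bP-$.
\end{proof}

\subsection{Truncated projective modules}
Let $\Gamma$ be a truncation and $\mu\in\Gamma\cap X^+$. Let $P=P_\Gamma(\mu)$ be the quotient of $\dot U1_\mu$ by the submodule generated by all weight spaces with weight outside $\Gamma^\circ$. It lies in $\CC$, and its formation commutes with base change. For every $M$ in $\CC$ with weights in $\Gamma$ we have
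\begin{equation}\label{eq-rep}
\Hom(P,M)=M_\mu.
\end{equation}

\begin{proposition}\label{prop-proj}
The module $P$ lies in $\CO^W$, and $P_{[\gamma]}\cong W(\gamma)_\mu$ for $\gamma\in\Gamma$. In particular, there is an exact sequence
$$
0\to Y\to P\to W(\mu)\to0
$$
in which $1_\mu$ maps to $v_\mu$ and $Y$ has a finite Weyl filtration with highest weights $>\mu$.
\end{proposition}
\begin{proof}
It suffices to treat $\SA=\SZ$. For $\gamma\in\Gamma$, Lemma \ref{lem-univ} and \eqref{eq-rep} give
$$
\Hom_\SZ(P_{[\gamma]},N)=\Hom(P,d_NW(\gamma))=\Hom_\SZ(W(\gamma)_\mu,N),
$$
naturally in $N$. So $P_{[\gamma]}\cong W(\gamma)_\mu$ is free of finite rank.

Let $Q\subset P':=P\otimes\DQ(v)$ be the $\bP$-submodule generated by $1_\mu$. The weight spaces of $P'$ are finite dimensional by (Q1), so Lemma \ref{lem-ind} applies to $Q$. Hence \eqref{eq-rep} gives a map $P'\to\bU\otimes_\bP Q$ that sends $1_\mu$ to $1\otimes1_\mu$. It is inverse to the action map, since both modules are cyclic on these vectors. So $P'$ has a Weyl filtration, and $P$ lies in $\CO^W$ by Proposition \ref{prop-crit}(3).

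Finally, $P_{[\gamma]}=0$ unless $\gamma\ge\mu$, and $P_{[\mu]}$ is free of rank $1$. If $\mu=\gamma_i$, then $P=P^i$ and we can take $Y=P^{i-1}$.
\end{proof}

\subsection{Tensor products}
We use the comultiplication of \cite[3.1.4]{L} and write $x\mapsto x^\natural$ for the antipode.

\begin{proposition}\label{prop-tensor}
The category $\CO^W$ is closed under tensor products.
\end{proposition}
\begin{proof}
First let $\SA=\SZ$ and $M=W(\lambda)\otimes W(\mu)$ with $\lambda,\mu\in X^+$. Its set of weights lies in a truncation and is stable under $s_\alpha$ for $\alpha\in J$, so $M$ is in $\CC$. Over $\DQ(v)$ the tensor identity gives $M\cong\bU\otimes_\bP(\Lambda(\lambda)\otimes W(\mu))$, and this has a Weyl filtration by Lemma \ref{lem-ind}.

The sum $\bigoplus_\gamma M_{[\gamma]}$ is the module of $U^-$-coinvariants of $M$. For $x\in U^-$ the first legs $x_{(1)}$ of the coproduct lie in $U^-$, and
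$$
xv_\lambda\otimes y=\sum x_{(1)}\cdot(v_\lambda\otimes x_{(2)}^\natural y).
$$
Together with the antipode axiom, this shows that $xv_\lambda\otimes y\mapsto x^\natural y$ identifies the coinvariants of $\Delta(\lambda)\otimes W(\mu)$ with $W(\mu)$. On each weight space, $(f_\alpha^{(n)})^\natural$ acts as a unit times $f_\alpha^{(n)}$. Hence
$$
\bigoplus_\gamma M_{[\gamma]}\cong W(\mu)\Big/\sum_{\alpha\in J,\ n>\lgl\lambda,\alpha^\vee\rgl}f_\alpha^{(n)}W(\mu).
$$
This is the quotient of $U^-$ by a sum of ideals as in (Q2), so its weight spaces are free. By Proposition \ref{prop-crit}(3), $M$ lies in $\CO^W$. The same holds over every $\SA$ by base change.

Now let $M$ and $M'$ have Weyl filtrations $(N^i)$ and $(N'^j)$. Then $M\otimes M'$ lies in $\CO$, by the same argument on weights. The chain $\sum_{i+j\le k}N^i\otimes N'^j$ has subquotients that are finite sums of modules $W(\lambda)\otimes W(\mu)\otimes S$. So Proposition \ref{prop-crit}(2) applies.
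\end{proof}

\section{Self-dual extensions}

We now enlarge a Weyl module, weight by weight, until its contravariant form is non-degenerate. The linear algebra at each weight is that of \cite[Proposition 8.5]{F}. Proposition \ref{prop-proj} ensures that each step can be realized by a module.

\subsection{Adjoining generators}
\begin{lemma}\label{lem-adjoin}
Let $\mu\in X^+$, and let $g\colon N\to N'$ be a morphism in $\CC$ that is bijective in all weights $>\mu$. Let $S$ be a finitely generated projective $\SA$-module and $\varphi\colon S\to N'_\mu$ a linear map. Then there are an exact sequence
$$
0\to N\to M\to W(\mu)\otimes S\to0,
$$
a splitting $M_\mu=N_\mu\oplus S$, and a morphism $M\to N'$ that restricts to $g$ on $N$ and to $\varphi$ on $S$.
\end{lemma}
\begin{proof}
Choose a truncation that contains $\mu$ and the weights of $N$ and $N'$, and let $Y\subset P$ be as in Proposition \ref{prop-proj}. By \eqref{eq-rep} there is a morphism $h\colon P\otimes S\to N'$ with $h(1_\mu\otimes s)=\varphi(s)$. As $Y$ is generated in weights $>\mu$, we have $h(Y\otimes S)\subset g(N)$. As $\ker g$ has no weight $>\mu$, Lemma \ref{lem-ext}(1) gives $\Ext^1(Y\otimes S,\ker g)=0$. So the restriction of $h$ to $Y\otimes S$ lifts to $N$. Let $M$ be the pushout of $N\leftarrow Y\otimes S\to P\otimes S$.
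\end{proof}

\subsection{The modules $T(\lambda)$}
If $\SA$ is local, a bar denotes reduction to the residue field $\SF$. We call an object of $\CO$ with weights $\le\lambda$ {\em reduced} if
$$
\ker\ol E_\mu\subset\im\ol F_\mu\qquad\text{for all }\mu<\lambda.
$$

\begin{proposition}\label{prop-T}
For each $\lambda\in X^+$ there is an object $T(\lambda)$ in $\CO^W$ with the following properties.
\begin{enumerate}
\item It contains $W(\lambda)$, and the quotient has a Weyl filtration with highest weights $<\lambda$.
\item It carries a non-degenerate symmetric contravariant form.
\item If $\SA$ is local, then it is reduced.
\end{enumerate}
\end{proposition}
\begin{proof}
List $\Gamma=\{\mu\mid\mu\le\lambda\}$ as before, so that $\gamma_1=\lambda$. We construct modules $T^1\subset T^2\subset\cdots$ with $T^i/T^{i-1}\cong W(\gamma_i)\otimes S_i$ and compatible symmetric contravariant forms. The form on $T^i$ will be non-degenerate in the weights $\gamma_1,\dots,\gamma_i$. We start with $T^1=W(\lambda)$. By Lemma \ref{lem-univ} it has a unique contravariant form with $(v_\lambda,v_\lambda)\mapsto1$, and this form is symmetric by uniqueness.

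Let $N=T^{i-1}$ with its form $b\colon N\to dN$, and put $\mu=\gamma_i$. Then $b$ is bijective in all weights $>\mu$. Moreover, $N$ is generated by the $N_{\gamma_j}$ with $j<i$, so $N_\mu=\im F_\mu$.

Suppose that $\mu\notin X^+$. The $\mu$-weight space of $\coker b$ consists of primitive vectors, so it vanishes by Lemma \ref{lem-univ}. Then $b_\mu\colon N_\mu\to N_\mu^*$ is a surjection between projective modules of the same local ranks, hence bijective. We set $T^i=N$.

Suppose that $\mu\in X^+$. We choose a finitely generated projective module $S$ and a map $\varphi\colon S\to N_\mu^*$ such that the form
\begin{equation}\label{eq-form}
((n,s),(n',s'))\mapsto b(n,n')+\varphi(s)(n')+\varphi(s')(n)
\end{equation}
on $N_\mu\oplus S$ is non-degenerate. If $\SA$ is not local, take $S=N_\mu^*$ and $\varphi=\id$. If $\SA$ is local, let $V$ be the radical of $\ol b_\mu$. Take $S$ free of rank $\dim V$, and choose $\varphi$ such that $\ol S\to\ol N_\mu^*\to V^*$ is bijective. In the reduction of \eqref{eq-form}, a vector $(n,s)$ that is orthogonal to $\ol N_\mu$ has $s=0$, as one sees by pairing with $V$. It then has $n\in V$. If it is also orthogonal to $\ol S$, then $n=0$. So \eqref{eq-form} is non-degenerate, and
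\begin{equation}\label{eq-perp}
\ol N_\mu^{\,\perp}\subset\ol N_\mu .
\end{equation}

Lemma \ref{lem-adjoin}, applied to $b$ and $\varphi$, gives a module $M\supset N$ and a morphism $M\to dN$. The kernel of the surjection $dM\to dN$ is $d(W(\mu)\otimes S)$. By Lemma \ref{lem-ext}(4) our morphism lifts to a contravariant form $b'\colon M\to dM$. The lift can be altered by any element of
$$
\Hom(M,d(W(\mu)\otimes S))=\Hom_\SA(M_{[\mu]},S^*)=\Hom_\SA(S,S^*).
$$
So we can arrange that $b'(S,S)=0$.

We claim that $b'$ is symmetric. The difference $c$ of $b'$ and its transpose is contravariant and antisymmetric, and its radical is a submodule. It vanishes on $N\times N$, and $M_{\gamma_j}=N_{\gamma_j}$ for $j<i$. So the radical contains these weight spaces, and hence all of $N$. Since $c(S,S)=0$ and $M_\mu=N_\mu\oplus S$, it also contains $S$. Hence $c=0$. In particular, $b'_\mu$ is the form \eqref{eq-form}. We set $T^i=M$.

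The union $T(\lambda)$ of the $T^i$ has weights in $\Gamma^\circ$, and $T(\lambda)_{\gamma_i}=T^i_{\gamma_i}$. So it satisfies (1) and (2). For (3), let $x\in\ol{T(\lambda)}_\mu$ be primitive with $\mu<\lambda$. If $\mu\notin X^+$, then $x=0$. Otherwise $x$ is orthogonal to $\im\ol F_\mu=\ol N_\mu$ by contravariance, and it lies in this space by \eqref{eq-perp}.
\end{proof}

\subsection{Endomorphisms}
The next argument is taken from the proof of \cite[Proposition 8.5]{F}.

\begin{lemma}\label{lem-aut}
Suppose that $\SA$ is local and that $T$ is a reduced object with weights $\le\lambda$. Then an endomorphism $g$ of $T$ that is bijective on $T_\lambda$ is an automorphism.
\end{lemma}
\begin{proof}
It suffices to show that $\ol g_\mu$ is injective for all $\mu<\lambda$. By induction we can assume that $\ol g$ is bijective in all weights $>\mu$. Then $\ol g$ maps the finite dimensional space $\im\ol F_\mu$ onto itself, hence bijectively. If $\ol g_\mu(x)=0$, then $\ol E_\mu(x)=0$. So $x$ lies in $\im\ol F_\mu$, and $x=0$.
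\end{proof}

\section{Tilting modules}

We can now prove the main results. The root datum and the subset $J\subset\Pi$ remain arbitrary. For each $\lambda\in X^+$ we fix a module $T(\lambda)=T_\SA(\lambda)$ as in Proposition \ref{prop-T}. A direct sum $\bigoplus_\lambda T(\lambda)\otimes S_\lambda$ is called {\em admissible} if the $S_\lambda$ are finitely generated projective and vanish outside some truncation. Such a sum is finite in each weight.

\subsection{Arbitrary ground rings}
\begin{theorem}\label{thm-general}
Let $\SA$ be a commutative $\SZ$-algebra.
\begin{enumerate}
\item For each $\lambda\in X^+$, the module $T(\lambda)$ is a self-dual tilting module with weights $\le\lambda$ and $T(\lambda)_\lambda\cong\SA$.
\item For $M$ in $\CO^W$ the following are equivalent.
\begin{enumerate}
\item $M$ is tilting.
\item $\Ext^1(W(\lambda),M)=0$ for all $\lambda\in X^+$.
\item $M$ is a direct summand of an admissible sum $\bigoplus_\lambda T(\lambda)\otimes S_\lambda$.
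\end{enumerate}
\item Tilting modules are preserved by tensor products and by arbitrary base change.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Proposition \ref{prop-T}.

In (2), statement (a) implies (b) by Lemma \ref{lem-ext}(4), and (c) implies (a) by Proposition \ref{prop-crit}. Assume (b), and let $(M^i)$ be the canonical filtration. For $\gamma_i\in X^+$ consider the inclusion
$$
M^i/M^{i-1}\cong W(\gamma_i)\otimes M_{[\gamma_i]}\subset T(\gamma_i)\otimes M_{[\gamma_i]}.
$$
Since $M/M^i$ lies in $\CO^W$, it extends to $M/M^{i-1}$ by Lemma \ref{lem-ext}(4). Together these extensions define a morphism
$$
g\colon M\to T':=\bigoplus_{\gamma\in X^+}T(\gamma)\otimes M_{[\gamma]}
$$
such that each $g_{[\gamma]}$ is split injective. On the subquotients of the canonical filtrations, $g$ induces the maps $\id\otimes g_{[\gamma_i]}$. So $g$ is injective, and its cokernel is filtered by the modules $W(\gamma_i)\otimes\coker g_{[\gamma_i]}$. By (b) and Lemma \ref{lem-ext}(3), $g$ splits. This proves (c).

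We turn to (3). Base change preserves Weyl filtrations and commutes with $d$. For tensor products it suffices, by Proposition \ref{prop-tensor}, to show that $d(M\otimes M')\cong dM\otimes dM'$. The anti-involution of \cite[19.1.1]{L} is given by $e_\alpha\mapsto v^{d_\alpha}\tilde K_\alpha f_\alpha$ and $f_\alpha\mapsto v^{d_\alpha}\tilde K_\alpha^{-1}e_\alpha$. It respects the comultiplication, so the duality that it defines commutes with tensor products. This duality is isomorphic to $d$: rescale the $\mu$-weight space by $v^{\phi(\mu)}$, where $\phi(\mu_0+\beta)=(\mu_0,\beta)+(\beta,\beta)/2$ for $\beta\in\DZ\Pi$ and fixed representatives $\mu_0$ of $X/\DZ\Pi$.
\end{proof}

\subsection{Torsion}
Fiebig calls an object {\em maximal} if all the modules $\coker E_\mu$ are torsion free. The following result extends \cite[Theorem 9.1(2)]{F}. Its hypothesis holds for $J=\Pi$ in the setting of \cite{F}. By (Q3) it also holds for $J=\Pi$, any Kac--Moody datum and any domain that contains $\SZ$.

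\begin{proposition}\label{prop-torsion}
Let $\SA$ be a domain such that the modules $W(\gamma)$, $\gamma\in X^+$, become simple over its quotient field $\SK$. Then an object $M$ of $\CO^W$ is tilting if and only if $\coker E_\mu$ is torsion free for all $\mu\in X$.
\end{proposition}
\begin{proof}
Over $\SK$ the Weyl modules are self-dual. So parts (1) and (2) of Lemma \ref{lem-ext} show that every extension of $W(\mu)$ by $M$ splits over $\SK$. Clearing denominators, we see that $\Ext^1(W(\mu),M)$ is a torsion module.

Let $0\ne\xi\in\SA$ and consider the exact sequence $0\to M\xrightarrow{\xi}M\to M/\xi M\to0$. By Lemma \ref{lem-univ}, the kernel of $\xi$ on $\Ext^1(W(\mu),M)$ is the cokernel of $\ker E^M_\mu\to\ker E^{M/\xi M}_\mu$. By the snake lemma, this is also the kernel of $\xi$ on $\coker E_\mu^M$. Now apply Theorem \ref{thm-general}(2).
\end{proof}

\subsection{Local ground rings}
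\begin{theorem}\label{thm-local}
Let $\SA$ be a commutative local $\SZ$-algebra.
\begin{enumerate}
\item For each $\lambda\in X^+$, the tilting module $T(\lambda)$ is indecomposable and has a local endomorphism ring. It carries a non-degenerate symmetric contravariant form.
\item Every tilting module is isomorphic to an admissible sum $\bigoplus_{\lambda\in X^+}T(\lambda)^{\oplus n_\lambda}$, and the $n_\lambda$ are determined by its character. In particular, $\lambda\mapsto T(\lambda)$ is a bijection from $X^+$ to the set of isomorphism classes of indecomposable tilting modules.
\item If $\SA\to\SB$ is a local homomorphism of local rings, then $T_\SA(\lambda)\otimes_\SA\SB\cong T_\SB(\lambda)$. In particular, $T_\SA(\lambda)$ has the same character as $T_\SF(\lambda)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma \ref{lem-aut}, an endomorphism is invertible if and only if its image under $\End(T(\lambda))\to\End_\SA(T(\lambda)_\lambda)=\SA$ is. So the non-units form an ideal.

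(2) Let $M\ne0$ be tilting with weights in $\Gamma$, and let $\lambda=\gamma_i$ be its first weight in our list. Then $M_\lambda=M_{[\lambda]}$ is free and $\lambda\in X^+$. Put $T'=T(\lambda)\otimes M_\lambda$. Both $M$ and $T'$ contain $W(\lambda)\otimes M_\lambda$, with quotients in $\CO^W$. By Lemma \ref{lem-ext}(4), the identity of this submodule extends to morphisms $T'\to M$ and $M\to T'$. As $T'$ is reduced, their composition is an automorphism of $T'$ by Lemma \ref{lem-aut}. So $M\cong T'\oplus M'$, where $M'$ is tilting and has its weights among $\gamma_{i+1},\gamma_{i+2},\dots$. We continue with $M'$. Each weight space is exhausted after finitely many steps, so $M$ is the direct sum of the summands that we split off. The multiplicities are determined because the characters of the $T(\lambda)$ are unitriangular.

(3) The module $T_\SA(\lambda)\otimes_\SA\SB$ is tilting. It is reduced, since this property is preserved by extension of the residue field. So it is indecomposable as in (1), and (2) identifies it with $T_\SB(\lambda)$.
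\end{proof}

Part (1) requires $\SA$ to be local, since $\SA$ is a quotient of $\End(T(\lambda))$.

\section{Maximal objects for non-dominant weights}

For $J=\emptyset$, Theorem \ref{thm-local} attaches a free self-dual module to every weight. In this section we show that the modules $S_{\max}(\lambda)$ of \cite{F} do not have this property. Let $R$ be a finite root system with weight lattice $X$. Let $\SA$ be a local Noetherian domain that contains $\SZ$, with maximal ideal $\fm$, residue field $\SF$ and quotient field $\SK$.

\subsection{The objects $S_{\max}(\lambda)$}
We need the following properties of the module $M=S_{\max}(\lambda)$, for $\lambda\in X$. They are contained in \cite[Sections 2, 4 and 5, Propositions 7.1 and 7.2]{F}.
\begin{enumerate}
\item[(M1)] The weights of $M$ are $\le\lambda$, the weight spaces are finitely generated and torsion free, and $M_\lambda=\SA u$ has rank $1$. Each $M_{[\gamma]}$ is free, say of rank $n_\gamma$.
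\item[(M2)] The only primitive vector in $\im F_\gamma$ is $0$. We have $M\otimes\SK\cong\bigoplus_\gamma L(\gamma)^{\oplus n_\gamma}$, where $L(\gamma)$ is the simple module over $\SK$ with highest weight $\gamma$.
\item[(M3)] For $\gamma<\lambda$, the map $E_\gamma$ induces a projective cover from $M_{[\gamma]}$ onto the torsion submodule of $M_{\delta\gamma}/E_\gamma(\im F_\gamma)$.
\end{enumerate}

\subsection{A weight space that is not free}
Suppose that $R$ has an irreducible component of rank at least $3$. Then there are simple roots $\alpha_1,\alpha_2,\alpha_3$ that span a subdiagram of type $A_3$, $B_3$ or $C_3$. We number them along the diagram such that $d_1\ge d_2\ge d_3$, where $d_i=d_{\alpha_i}$. Then $d_3\mid d_2\mid d_1$ and
$$
(\alpha_1,\alpha_2)=-d_1,\qquad(\alpha_2,\alpha_3)=-d_2,\qquad(\alpha_1,\alpha_3)=0.
$$
We write $e_i$ and $f_i$ for the generators. Quantum integers and binomials without an index refer to $d_1$.

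Assume that $\SF$ has characteristic $p>0$ and that the image of $v$ in $\SF$ is a root of unity. Let $\ell\ge2$ be the least positive integer with $[\ell]\in\fm$. Then $[n]\in\fm$ if and only if $\ell\mid n$. Put $a=\ell p+\ell-1$ and $s=\ell d_1/d_2$, and choose $\lambda\in X$ with
$$
\lgl\lambda,\alpha_1^\vee\rgl=a,\qquad\lgl\lambda,\alpha_2^\vee\rgl=-s,\qquad\lgl\lambda,\alpha_3^\vee\rgl=(s-1)d_2/d_3.
$$
Finally, set $\nu=\lambda-\ell\alpha_1$ and $\mu=\nu-\alpha_1-\alpha_2-\alpha_3$.

\begin{theorem}\label{thm-counter}
The $\SA$-module $S_{\max}(\lambda)_\mu$ is isomorphic to the direct sum of a free module and the ideal $(p,[\ell])$ of $\SA$.
\end{theorem}
\begin{proof}
Let $M=S_{\max}(\lambda)$ and $\eta=[\ell p]/[\ell]=[p]_{\ell d_1}$. Modulo $[\ell]$ we have $v^{2\ell d_1}=1$, so $\eta$ is congruent to a unit times $p$. Hence $\eta\in\fm$ and $(\eta,[\ell])=(p,[\ell])$. We find a generator of weight $\nu$ and two relations in weight $\mu$, and then show that there are no further relations up to torsion.

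\smallskip
{\em Step 1: generators.} Let $\lambda'=\lambda-j\alpha_3$ with $j\in\{0,1\}$, and let $\gamma=\lambda'-i\alpha_1$ with $0<i<\ell$. We claim that $n_\gamma=0$ and $M_\gamma=f_1^{(i)}M_{\lambda'}$. By induction on $j$ and $i$, and since $f_1$ and $f_3$ commute, we have $\im F_\gamma=f_1^{(i)}M_{\lambda'}$. On $M_{\lambda'}$ the operator $e_1^{(i)}f_1^{(i)}$ is multiplication by $\qchoose{a}{i}$, which is a unit because $\ell\mid a+1$. So $E_\gamma(\im F_\gamma)$ is a direct summand of the torsion free module $M_{\delta\gamma}$, and (M3) gives the claim.

It follows that $M_{\delta\nu}$ has the basis $f_1^{(\ell-r)}u$, $1\le r\le\ell$, and that $\im F_\nu=\SA f_1^{(\ell)}u$. By \eqref{eq-sl2} the coordinates of $E_\nu(f_1^{(\ell)}u)$ are
$$
\qchoose{\ell p+r-1}{r}=\frac{[\ell p][\ell p+1]\cdots[\ell p+r-1]}{[1][2]\cdots[r]}.
$$
Up to units, this is $[\ell]\eta$ for $r<\ell$ and $\eta$ for $r=\ell$. So $E_\nu(f_1^{(\ell)}u)=\eta z$, where $z$ is part of a basis of $M_{\delta\nu}$. The torsion module in (M3) is therefore $\SA z/\eta\SA z$. Hence $n_\nu=1$, and there is a vector $u'\in M_\nu$ with $E_\nu(u')=z$ whose class is a basis of $M_{[\nu]}$. The vector $\eta u'-f_1^{(\ell)}u$ is primitive.

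\smallskip
{\em Step 2: two relations.} We have $\lgl\nu,\alpha_2^\vee\rgl=0$. So $f_2(\eta u'-f_1^{(\ell)}u)$ is primitive, and (M2) gives
\begin{equation}\label{eq-r1}
\eta f_2u'=f_2f_1^{(\ell)}u.
\end{equation}
Next consider $w=[s-1]_{d_2}f_3f_2u-[s]_{d_2}f_2f_3u$, and put $t=d_2/d_3$. Then
\begin{align*}
e_2w&=\bigl([s-1]_{d_2}[-s]_{d_2}-[s]_{d_2}[1-s]_{d_2}\bigr)f_3u=0,\\
e_3w&=\bigl([s-1]_{d_2}[st]_{d_3}-[s]_{d_2}[(s-1)t]_{d_3}\bigr)f_2u=0,
\end{align*}
where we used $[nt]_{d_3}=[n]_{d_2}[t]_{d_3}$. So $w=0$ by (M2). The element $[s]_{d_2}$ is a multiple of $[\ell]$, and hence $[s-1]_{d_2}$ is a unit. We obtain some $\theta\in\SA$ with
\begin{equation}\label{eq-r2}
f_3f_2u=[\ell]\theta f_2f_3u.
\end{equation}

Fix $n\ge1$. By the Serre relation, the elements $g_i=f_1^if_2f_1^{n-i}$ satisfy $g_{i+1}-[2]g_i+g_{i-1}=0$. So $[n]g_i=[i]g_n+[n-i]g_0$, that is,
\begin{equation}\label{eq-serre}
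f_1^{(i)}f_2f_1^{(n-i)}=\qchoose{n-1}{n-i}f_1^{(n)}f_2+\qchoose{n-1}{i}f_2f_1^{(n)}.
\end{equation}
Hence the part of $U^-$ of degree $-(n\alpha_1+\alpha_2+\alpha_3)$ is spanned by
$$
f_1^{(n)}f_3f_2,\qquad f_1^{(n)}f_2f_3,\qquad f_3f_2f_1^{(n)},\qquad f_2f_3f_1^{(n)}.
$$
It has rank $4$ by the PBW theorem, so these elements form a basis. Put
$$
x_1=f_1^{(\ell+1)}f_3f_2u,\quad x_2=f_1^{(\ell+1)}f_2f_3u,\quad x_3=f_3f_2f_1^{(\ell+1)}u,\quad x_4=f_1f_3f_2u'.
$$
Apply $f_1^{(\ell+1)}$ to \eqref{eq-r2}, and apply $f_3f_1$ to \eqref{eq-r1}. Using \eqref{eq-serre} with $i=1$ and $n=\ell+1$, we find the following relations in $M_\mu$:
\begin{equation}\label{eq-rels}
x_1=[\ell]\theta x_2,\qquad \eta x_4=x_1+[\ell]x_3.
\end{equation}

\smallskip
{\em Step 3: ranks.} For $\mu\le\gamma\le\lambda$ let $c(\gamma)=\dim\Delta(\gamma)_\mu-\dim L(\gamma)_\mu$, computed over $\SK$. We claim that $c(\lambda)\le1$, that $c(\nu)\le1$, and that $c(\gamma)=0$ for all other $\gamma$ with $n_\gamma\ne0$.

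The number $c(\gamma)$ is the corank of the contravariant form on $\Delta(\gamma)_\mu$. This form is defined over $\SZ$, and its corank can only grow under the specialization $v\mapsto1$. So Jantzen's sum formula for complex semisimple Lie algebras \cite[Theorem 5.3]{H} gives
$$
c(\gamma)\le\sum_\beta\dim\Delta(\gamma-r_\beta\beta)_\mu,
$$
where $\beta$ runs over the positive roots with $r_\beta:=\lgl\gamma+\rho,\beta^\vee\rgl>0$. Write $\gamma=\lambda-i\alpha_1-h\alpha_2-j\alpha_3$ with $0\le i\le\ell+1$ and $h,j\in\{0,1\}$. A root $\beta$ contributes only if
$$
r_\beta\beta\le(\ell+1-i)\alpha_1+(1-h)\alpha_2+(1-j)\alpha_3.
$$

For $\beta=\alpha_1$ this requires $i\le\ell$. But then $r_\beta=a+1-2i+h>\ell+1-i$, because $a>2\ell$. For $\beta=\alpha_3$ it requires $j=0$, but then $r_\beta\ge(s-1)t+1\ge2$. So neither root contributes.

The remaining candidates are $\beta=x\alpha_1+\alpha_2+y\alpha_3$ with $x,y\in\{0,1\}$. They require $h=0$ and $r_\beta=1$, and also $i\le\ell$ if $x=1$, and $j=0$ if $y=1$. The condition $r_\beta=1$ reads $(\gamma,\beta)+xd_1+yd_2=0$, that is,
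$$
(i-\ell)d_1+jd_2+x(a+1-2i)d_1+y\ell d_1=0.
$$
For $x=1$ the left hand side is positive. For $x=0$ there are at most three solutions.
\begin{itemize}
\item $y=1$ and $i=j=0$. Here $\gamma=\lambda$, and the contribution is $\dim\Delta(\lambda-\alpha_2-\alpha_3)_\mu=1$.
\item $y=0$, $j=0$ and $i=\ell$. Here $\gamma=\nu$, and the contribution is $\dim\Delta(\nu-\alpha_2)_\mu=1$.
\item $y=0$, $j=1$ and $i=\ell-1$. Here $n_\gamma=0$ by Step 1.
\end{itemize}
This proves the claim.

\smallskip
{\em Step 4: conclusion.} Lift a basis of each $M_{[\gamma]}$ to $M_\gamma$, using $u$ and $u'$ for $\gamma=\lambda$ and $\gamma=\nu$. Applying bases of the weight spaces of $U^-$ gives a generating family of $M_\mu$ with $G=\sum_\gamma n_\gamma\dim\Delta(\gamma)_\mu$ members. By Step 2 we can assume that $x_1,\dots,x_4$ are among them. By (M2) and Step 3, the rank of $M_\mu$ is at least $G-2$.

Let $B$ be the quotient of $\SA^G$ by the two relations \eqref{eq-rels}. Eliminating $x_1$ leaves the single relation $\eta x_4=[\ell](x_3+\theta x_2)$. So
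$$
B\cong\SA^{G-3}\oplus\SA^2/\SA\cdot(\eta,-[\ell]),
$$
which has rank $G-2$. Hence the surjection $B\to M_\mu$ has a torsion kernel. As $M_\mu$ is torsion free, it is the quotient of $B$ by its torsion submodule. The torsion free quotient of $\SA^2/\SA\cdot(\eta,-[\ell])$ is the ideal generated by $[\ell]$ and $\eta$, which is $(p,[\ell])$.
\end{proof}

\subsection{The localizations of $\DZ[v,v^{-1}]$}
\begin{corollary}\label{cor-free}
Suppose that $R$ has an irreducible component of rank at least $3$. Let $\fp$ be a prime ideal of $\SZ$ and $\SA=\SZ_\fp$. The following are equivalent.
\begin{enumerate}
\item The ideal $\fp$ is not maximal.
\item For all $\lambda\in X$, the module $S_{\max}(\lambda)$ is free over $\SA$.
\item For all $\lambda\in X$, the module $S_{\max}(\lambda)$ carries a non-degenerate contravariant form.
\end{enumerate}
\end{corollary}
\begin{proof}
If $\fp$ is not maximal, then $\SA$ is a field or a discrete valuation ring. So (2) follows from (M1), and (3) from \cite[Proposition 8.6]{F}.

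If $\fp$ is maximal, then $\SF$ is finite and Theorem \ref{thm-counter} applies. The ring $\SA$ is regular of dimension $2$. The ideal $(p,[\ell])$ has height $2$, since $[\ell]$ is non-zero modulo $p$. So this ideal is not projective, while its dual is isomorphic to $\SA$. Hence $S_{\max}(\lambda)_\mu$ is neither projective nor isomorphic to its dual, and both (2) and (3) fail.
\end{proof}

The smallest example of this kind has $R=A_3$, $\fp=(2,v-1)$, $\lambda=(5,-2,1)$ and $\mu=0$. Our argument needs three simple roots, and it leaves the types $A_2$, $B_2$ and $G_2$ open.

\section*{A list of notations}
\noindent
\begin{tabular}{ll}
$\SZ$, $\SA$ & $\DZ[v,v^{-1}]$ and a commutative algebra over it\\
$J$, $X^+$ & a set of simple roots and the $J$-dominant weights\\
$\CC\supset\CO\supset\CO^W$ & the module categories of Section 2\\
$E_\mu$, $F_\mu$ & the raising and lowering maps between $M_\mu$ and $M_{\delta\mu}$\\
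$M_{[\mu]}$ & the cokernel of $F_\mu$\\
$d_NM$, $dM$ & the contravariant duals with values in $N$ and in $\SA$\\
$\Gamma$, $\Gamma^\circ$ & a truncation and the weights of its Weyl modules\\
$M^i$ & the canonical filtration of $M$\\
$P_\Gamma(\mu)$ & the truncated projective module
\end{tabular}

\begin{thebibliography}{BW}
\bibitem[A]{A} H.~H.~Andersen, {\em BGG categories in prime characteristics}, Math. Z. {\bf 301} (2022).
\bibitem[BW]{BW} H.~Bao, W.~Wang, {\em Canonical bases in tensor products revisited}, Amer. J. Math. {\bf 138} (2016), arXiv:1403.0039.
\bibitem[BS]{BS} J.~Brundan, C.~Stroppel, {\em Semi-infinite highest weight categories}, Mem. Amer. Math. Soc. {\bf 293} (2024).
\bibitem[C1]{C1} T.~Cruz, {\em On split quasi-hereditary covers and Ringel duality}, arXiv:2210.09344.
\bibitem[C2]{C2} T.~Cruz, {\em Characteristic tilting modules and Ringel duality in the Noetherian world}, arXiv:2405.00729.
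\bibitem[D]{D} S.~Donkin, {\em On tilting modules for algebraic groups}, Math. Z. {\bf 212} (1993), 39--60.
\bibitem[Do]{Do} S.~Doty, {\em Presenting generalized $q$-Schur algebras}, Represent. Theory {\bf 7} (2003), 196--213.
\bibitem[F]{F} P.~Fiebig, {\em Quantum tilting modules over local rings}, arXiv:2207.14516.
\bibitem[H]{H} J.~E.~Humphreys, {\em Representations of semisimple Lie algebras in the BGG category $\CO$}, Graduate Studies in Mathematics 94, Amer. Math. Soc., 2008.
\bibitem[K]{K} M.~Kaneda, {\em Based modules and good filtrations in algebraic groups}, Hiroshima Math. J. {\bf 28} (1998), 337--344.
\bibitem[L]{L} G.~Lusztig, {\em Introduction to quantum groups}, Progress in Mathematics 110, Birkh\"auser, 1993.
\bibitem[M]{M} O.~Mathieu, {\em Filtrations of $G$-modules}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 23} (1990), 625--644.
\bibitem[Ra]{Ra} D.~E.~Radford, {\em Pointed Hopf algebras are free over Hopf subalgebras}, J. Algebra {\bf 45} (1977), 266--273.
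\bibitem[Ri]{Ri} C.~M.~Ringel, {\em The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences}, Math. Z. {\bf 208} (1991), 209--223.
\bibitem[Ro]{Ro} R.~Rouquier, {\em $q$-Schur algebras and complex reflection groups}, Mosc. Math. J. {\bf 8} (2008), 119--158.
\bibitem[S]{S} W.~Soergel, {\em Character formulas for tilting modules over Kac--Moody algebras}, Represent. Theory {\bf 2} (1998), 432--448.
\bibitem[Z]{Z} C.~Zhu, {\em Derived Ringel duality through finite subquotients of modular category $\CO$}, arXiv:2611.04850.
\end{thebibliography}

\end{document}
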